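\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\begin{document}

\title{Just infinite NIP profinite groups are $p$-adic analytic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A profinite group with a chosen basis of open subgroups may be treated as a 2-sorted structure. Macpherson and Tent determined when this structure is NIP, under the assumption that the basis contains every open subgroup. We remove the assumption for just infinite groups: such a group is NIP for some choice of basis if and only if it is $p$-adic analytic for some prime $p$. The proof rests on a result about NIP families of finite rings. We also show that a finitely generated pro-$p$ group is $p$-adic analytic if and only if it has finite dp-rank in the pure language of groups.
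\end{abstract}

\section{Introduction}

Let $G$ be a profinite group, and let $(U_i)_{i\in I}$ be a basis of neighbourhoods of $1$ consisting of open subgroups. Following Macpherson and Tent \cite{mt}, we form the 2-sorted structure $\mathcal G=(G,I)$, which carries the group operation and the relation $x\in U_i$. It is called \emph{full} if every open subgroup occurs among the $U_i$. A structure is \emph{NIP} if each uniformly definable family of sets has finite Vapnik--Chervonenkis dimension. Having finite \emph{dp-rank} is a stronger condition; see \cite[Chapter 4]{simon}.

By \cite[Theorem 1.1]{mt}, a full profinite group is NIP exactly when it is virtually a finite product of compact $p$-adic analytic groups. The proof depends on having all open subgroups in one definable family, whereas a general basis may be a single very sparse chain. Macpherson and Tent point out the difficulty of this general case. They show that a NIP profinite group is virtually prosoluble \cite[Proposition 5.1]{mt}, which places no restriction on pro-$p$ groups. Clausen \cite{clausen} later classified the examples of dp-rank one, which are virtually abelian.

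An infinite profinite group is \emph{just infinite} if all its non-trivial closed normal subgroups are open. These groups play the role of simple groups in the theory, and every infinite finitely generated pro-$p$ group maps onto one. Our main result shows that for them fullness is not needed.

\begin{theorem}\label{main}
Let $G$ be a just infinite profinite group. Then the following are equivalent:
\begin{enumerate}
\item $G$ is $p$-adic analytic for some prime $p$.
\item The full structure on $G$ is NIP.
\item The structure $(G,I)$ is NIP for some basis of open subgroups.
\end{enumerate}
\end{theorem}

Here $(1.\Rightarrow 2.)$ is in \cite{mt} and $(2.\Rightarrow 3.)$ is immediate, so the content is $(3.\Rightarrow 1.)$. If we strengthen NIP to finite dp-rank, we can treat all finitely generated pro-$p$ groups, and can dispense with the second sort.

\begin{theorem}\label{pure}
A finitely generated pro-$p$ group is $p$-adic analytic if and only if its theory in the language of groups has finite dp-rank.
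\end{theorem}

In a group such as ${\rm SL}_2(\F_p[[t]])$ one finds the independence property by interpreting the ring and applying the theorem of Kaplan, Scanlon and Wagner \cite{ksw} on Artin--Schreier extensions. An arbitrary just infinite group comes with no such ring. We shall instead produce finite rings from commutator maps in the finite quotients, and control them by the next result. A \emph{$p$-ring} is a finite commutative unital ring of $p$-power order. Throughout, `almost all $i$' refers to a fixed non-principal ultrafilter on $\mathbb N$.

\begin{proposition}\label{rings}
Let $\mathcal R$ be a family of $p$-rings, uniformly definable in a NIP structure.

(i) There is a monic $P\in\Z[X]$ with $P(t)\in pR$ for all $R\in\mathcal R$ and $t\in R$.

(ii) Let $R_i\in\mathcal R$ and $t_i\in R_i$ for $i\in\mathbb N$. Then there is a monic $f\in\Z_p[X]$ such that for each $s$ there is an $a$ with $p^af(t_i)\in p^{a+s}R_i$ for almost all $i$.
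\end{proposition}

To prove Theorem~\ref{main} we fix $g\in G$ of infinite order, and find definable abelian sections $A$ in which $(g-1)A$ contains no non-zero submodule. Proposition~\ref{rings} shows that certain operators push vectors of $A$ into conjugates of $(g-1)A$. Composing such operators gives a non-zero vector lying in more conjugates than NIP allows.

\begin{example}\rm
The theorem gives a uniform reason why no basis makes the Nottingham group or ${\rm PSL}_n(\F_p[[t]])$ NIP. It applies equally to just infinite groups about which no structural information is available. In particular, the problem of Chatzidakis in \cite[Section 5]{mt}, which asks for non-analytic NIP profinite groups with $I$ totally ordered, has no just infinite solution. Some hypothesis on $G$ is necessary, since $\F_p^{\,\omega}$ with a suitable chain has dp-rank one \cite{clausen}.
\end{example}

Section 2 collects background, and Proposition~\ref{rings} is proved in Section 3. The two theorems are proved in Sections 4 and 5, which are independent of each other. Section 6 says what is left open.

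\section{Background}

`Definable' allows parameters and imaginary sorts. Subgroups of profinite groups are closed, and generation is topological. We write $\gamma_c(G)$ for the terms of the lower central series, and $A[n]$ for the $n$-torsion of an abelian group $A$.

\begin{fact}\label{nip}
The following hold in a NIP structure.

(i) {\rm (Baldwin--Saxl \cite[Theorem 2.13]{simon})} For each uniformly definable family of subgroups there is $b$ such that any finite intersection of its members is the intersection of at most $b$ of them.

(ii) {\rm \cite{ksw}} In an infinite definable field of characteristic $p$, the map $x\mapsto x^p-x$ is surjective.

(iii) {\rm (Shelah \cite[Corollary 3.24]{simon})} The expansion by all externally definable sets is NIP.
\end{fact}

We call $b$ a \emph{Baldwin--Saxl bound} for the family. We use (i) constantly in the following form: in finite groups, arbitrary intersections of uniformly definable subgroups are uniformly definable, even when the subgroups are selected in an undefinable way. For example, the centralisers of arbitrary subsets are uniformly definable. For (iii), note that a directed union of uniformly definable sets is externally definable. This applies to the complement of a prime ideal, which is the union of the sets of divisors of its elements (cf.\ \cite{johnson}).

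Let $\mu$ be the normalised Haar measure on $G$. The \emph{density} of $\Sigma$ in an open coset $C$ is $\mu(\Sigma\cap C)/\mu(C)$. The next lemma is a simple form of NIP arithmetic regularity; compare \cite{cpt}.

\begin{lemma}\label{vc}
Let $(G,I)$ be NIP, and let $\mathcal F$ be a uniformly definable family of clopen subsets of $G$.

(i) For $\epsilon>0$ there is an open normal subgroup $H$ such that each $\Sigma\in\mathcal F$ differs from a union of cosets of $H$ by a set of measure at most $\epsilon$.

(ii) For $\theta,\delta>0$ there is an open normal subgroup $H$ such that each $\Sigma\in\mathcal F$ with $\mu(\Sigma)\ge\theta$ has density greater than $1-\delta$ in some coset of $H$.
\end{lemma}

\begin{proof}
A family of finite Vapnik--Chervonenkis dimension is totally bounded in $L^1(\mu)$ \cite{haussler}. For (i), choose $H$ so that the members of a finite $\epsilon$-net are unions of cosets of $H$. For (ii), apply (i) with $\epsilon/(\theta-\epsilon)<\delta$ and average over the cosets in the approximating union.
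\end{proof}

A profinite group is \emph{hereditarily just infinite} if all its open subgroups are just infinite.

\begin{fact}\label{groups}
(i) {\rm \cite{ddms}} A pro-$p$ group is $p$-adic analytic if and only if it has finite rank.

(ii) {\rm \cite{zelmanov}} An infinite finitely generated pro-$p$ group has an element of infinite order.

(iii) {\rm \cite{reid}} In a just infinite profinite group, a given open subgroup contains all but finitely many of the open normal subgroups.

(iv) {\rm (Wilson; see \cite[Theorem 3]{grig})} A just infinite profinite group is either a branch group, or has an open normal subgroup which is a finite direct power of a hereditarily just infinite group.

(v) {\rm \cite[Lemma 5]{roseblade}} A $p$-group of automorphisms of a finite abelian $p$-group of rank $r$ has rank bounded in terms of $r$.
\end{fact}

\section{Proof of Proposition~\ref{rings}}

All families in this section are uniformly definable in a NIP structure. The idea of defining a ring from a bilinear map goes back to Myasnikov \cite{myasnikov}. The point of the first lemma is that the subgroups and endomorphisms in it need not be definable.

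Let $\beta:E\times E'\to U$ be bilinear. Given subgroups $E_0\le E$ and $E_0'\le E'$, write $\bar E_0$ and $\bar E_0'$ for their quotients by the left and right kernels of the restriction of $\beta$.

\begin{lemma}\label{adj}
For each uniformly definable family of bilinear maps $\beta$ of finite abelian $p$-groups, there is a uniformly definable family $\mathcal R$ of $p$-rings with the following property. Suppose that $\phi\in\End\bar E_0$ and $\psi\in\End\bar E_0'$ satisfy $\beta(\phi v,w)=\beta(v,\psi w)$. Then there are $R\in\mathcal R$, $t\in R$, and an $R$-module containing $\bar E_0$ as a subgroup on which $t$ acts as $\phi$. Moreover $f(t)=0$ whenever $f\in\Z[X]$ and $f(\psi)=0$.
\end{lemma}

\begin{proof}
For $f\in\Z[X]$, let $\Gamma_f$ consist of the pairs $(y,y')\in E^2$ such that $\beta(y',w)=\beta(y,w')$ whenever $w,w'\in E_0'$ and $f(\psi)$ sends the class of $w$ to that of $w'$. Let $N$ be the annihilator of $E_0'$ in $E$. Let $V$ be the set of $y$ such that for every $f$ there is $y'$ with $(y,y')\in\Gamma_f$. This $y'$ is unique modulo $N$, and $V\ge E_0+N$. If $(y,y')\in\Gamma_X$ and $(y,y'')\in\Gamma_{Xf}$, then $(y',y'')\in\Gamma_f$. Hence $\Gamma_X$ defines an endomorphism $t$ of $V/N$, and $\Gamma_f$ defines $f(t)$. Clearly $t$ extends $\phi$, and $f(\psi)=0$ implies $f(t)=0$.

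Let $W$ be the set of $w\in E'$ such that for every $f$ there is $w'\in E'$ with $\beta(y,w')=\beta(y',w)$ for all $(y,y')\in\Gamma_f\cap V^2$. Then $W\ge E_0'$ and $\beta(N,W)=0$. As before, the element $w'$ belonging to $f=X$ lies in $W$. So, with $N'$ the annihilator of $V$ in $W$, we obtain a non-degenerate map $V/N\times W/N'\to U$ for which $t$ has an adjoint. Each of $\Gamma_f,N,V,W,N'$ is obtained from uniformly definable subgroups by a fixed number of intersections and projections, and so is uniformly definable.

By Fact~\ref{nip}(i), the trivial kernels are witnessed by boundedly many elements $v_k\in V/N$ and $w_k\in W/N'$. An adjoint pair $(\sigma,\sigma')$ is uniformly definable from the tuple $(\sigma v_k,\sigma'w_k)_k$. Indeed $\sigma v$ is determined by the equations $\beta(\sigma v,w_k)=\beta(v,\sigma'w_k)$, and similarly for $\sigma'$. The tuples which arise form a definable set. Thus the ring of all endomorphisms of $V/N$ having an adjoint is uniformly definable. Let $R$ be the centre of the centraliser of $t$ in this ring.
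\end{proof}

For $q$ a power of $p$, say that $\beta$ \emph{contains $\F_q$} if there are maps $e:\F_q\to E$, $e':\F_q\to E'$ and a non-zero additive map $\tau:\F_q\to U$ with $\beta(e(\xi),e'(\eta))=\tau(\xi\eta)$ for all $\xi,\eta$.

\begin{lemma}\label{bounded}
The members of a uniformly definable family of bilinear maps of finite abelian $p$-groups contain $\F_q$ for only finitely many $q$.
\end{lemma}

\begin{proof}
If $E_0,E_0'$ are generated by the images of $e,e'$, then $\bar E_0\cong\bar E_0'\cong\F_q$. Apply Lemma~\ref{adj} to multiplication by a generator of the field $\F_q$. The resulting ring contains $\F_q$, so has a residue field of order at least $q$. Maximal ideals of finite commutative rings are annihilators of elements, so these residue fields are uniformly definable. If their orders were unbounded, an ultraproduct of them would contradict Fact~\ref{nip}(ii).
\end{proof}

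\begin{lemma}\label{unbounded}
Let $\mathcal S$ be a uniformly definable family of commutative $\F_p$-algebras, not necessarily finite. If no monic polynomial over $\F_p$ vanishes identically on all members of $\mathcal S$, then their multiplication maps contain $\F_q$ for arbitrarily large $q$.
\end{lemma}

\begin{proof}
Containing $\F_q$ is a first order property. So, passing to an elementary extension, we may assume that some $S\in\mathcal S$ has an element $t$ transcendental over $\F_p$. Choose a minimal prime $\fq$ of $S$ with $\fq\cap\F_p[t]=0$. The fraction field of $S/\fq$ is infinite and NIP, by Fact~\ref{nip}(iii). By Fact~\ref{nip}(ii) it has arbitrarily large finite subfields $\F_q=\F_p(\zeta)$.

Write $\zeta=x/w$ modulo $\fq$, let $m$ be its degree, and let $\pi\in\fq$ be its homogenised minimal polynomial evaluated at $(x,w)$. As $\pi$ is nilpotent in $S_\fq$, there is $y\in S$ which is non-zero in $S_\fq$ and satisfies $\pi y=0$. For $\xi=\sum_{k<m}\xi_k\zeta^k$ put $e(\xi)=\sum_k\xi_kx^kw^{m-1-k}$. Then $e(\xi)e(\eta)\equiv w^{m-1}e(\xi\eta)$ modulo $\pi$. Take $e'=ye$ and $\tau=w^{m-1}ye$, and note that $\tau(1)=w^{2m-2}y\ne0$.
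\end{proof}

Part (i) of Proposition~\ref{rings} follows by applying the last two lemmas to the rings $R/pR$.

\medskip
\emph{Proof of Proposition~\ref{rings}(ii).} Let $R$ be the ultraproduct of the $R_i$, and $t\in R$ the class of $(t_i)$. Let $F=R[1/p]$, a $\Q_p$-algebra, and let $L$ be the image of $R$ in $F$. The set of divisors of the powers of $p$ is externally definable, so $F$ and $L$ are definable in a NIP structure. By \L o\'s's Theorem, it suffices to find a monic $f$ with $f(t)\in p^sL$ for all $s$.

For $z\in F$ put $L_k(z)=\{y\in F:z^ly\in L\text{ for }0\le l\le k\}$. These groups are uniformly definable in $z$ and $k$. Let $b$ be a Baldwin--Saxl bound for the groups $z'L_k(z)$, where $z'\in F$. Choose monic $f_0,\dots,f_b\in\Z[X]$, of the same degree $d\ge2$, whose reductions modulo $p$ are distinct and irreducible. Fix $k=(b+1)d$. When $z$ is understood we omit it. If $p^sz\in L$, then
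\begin{equation}\label{conductor}
p^{sk}L\le L_k\le L.
\end{equation}

\emph{Claim 1.} For each $z$ there is $j$ such that $f_j(z)$ is invertible and $u=f_j(z)^{-1}$ satisfies $uL_k\le L_{k+d}$.

\emph{Proof.} Put $H_l=f_l(z)L_{d-1}$, and choose $j$ with $\bigcap_{l\ne j}H_l\le H_j$. Write $1=\phi\prod_{l\ne j}f_l+\psi f_j$ in $\Z_p[X]$, with $\deg\phi<d$ and $\deg\psi<bd$. Evaluate at $z$ and multiply by $y\in L_k$. The first summand lies in every $H_l$ with $l\ne j$, and the second lies in $H_j$. So $y=f_j(z)y'$ with $y'\in L_{d-1}$. Since $f_j$ is monic and $y\in L_k$, it follows inductively that $y'\in L_{k+d}$. Finally, $L_k$ contains a power of $p$, so $f_j(z)$ is invertible. $\Box$

\medskip
Let $S_z=\{x\in F:xL_k(z)\le L_k(z)\}$. This is a ring containing $L$ and $u$.

\medskip
\emph{Claim 2.} There is a monic $P\in\Z[X]$ with $P(x)\in pS_z$ for all $z\in F$ and $x\in S_z$.

\emph{Proof.} Otherwise, by Lemma~\ref{unbounded}, for arbitrarily large $q$ the multiplication of some $S_z/pS_z$ contains $\F_q$. Lift the witnesses $e,e',\tau$ to $S_z$. Since $\tau\neq0$ modulo $pS_z$, there are $\xi_0\in\F_q$ and $y\in L_k$ with $\tau(\xi_0)y\notin pL_k$. Write $z=x/p^s$ with $x\in R$, and put $n=sk$. By \eqref{conductor}, the maps $p^ne$, $ye'$ and $p^ny\tau$ take values in $L$. Their lifts to $R$ show that the multiplication $R\times R\to R/J$ contains $\F_q$, where $J$ is the preimage of $p^{n+1}L_k$. Now $J$ is the increasing union of the ideals
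$$J_c=\{r\in R: p^cx^lr\in p^{c+sl+n+1}R\text{ for }0\le l\le k\}.$$
Only finitely many congruences are involved, so we may replace $J$ by some $J_c$. The $J_c$ are instances of a single formula, independent of $q$, with $x$ and powers of $p$ as parameters. By \L o\'s's Theorem, this contradicts Lemma~\ref{bounded}. $\Box$

\medskip
Give $F$ the seminorm $\|x\|=\inf\{p^{-s}:s\in\Z,\ x\in p^sL\}$. We may assume $\|1\|\ne0$. By \cite[Theorem 1.3.1]{berk}, $\lim\|x^n\|^{1/n}=\max_\chi|x|_\chi$, where $\chi$ runs over the bounded multiplicative seminorms on $F$.

\medskip
\emph{Claim 3.} There is a monic $f\in\Z_p[X]$ with $|f(t)|_\chi=0$ for all $\chi$.

\emph{Proof.} Fix $\chi$. By \eqref{conductor} the ring $S_z$ is bounded, so $|x|_\chi\le1$ on $S_z$. If $|z|_\chi\le1$, then Claims 1 and 2 give $|f_j(z)|_\chi=1$ and $|P(u)|_\chi\le1/p$. Hence
$$|z|_\chi\le1\ \Longrightarrow\ |Q(z)|_\chi\le1/p,\qquad\text{where }Q=\prod_jf_j^{\deg P}P(1/f_j).$$
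Here $Q\in\Z[X]$ is non-zero modulo $p$. Considering its lowest term with unit coefficient, we see that no value $|z|_\chi$ lies strictly between $p^{-1/\deg Q}$ and $1$. So the non-zero values give a submonoid of the circle $\mathbb R_{>0}/p^{\Z}$ which is not dense, and is therefore a finite group.

Let $O$ be the unit ball of $F/\ker\chi$. Its residue ring is a domain on which $Q$ vanishes, so is finite. It follows that $O/pO$ is finite. As $O$ is $p$-adically separated, it is a finitely generated $\Z_p$-module. Thus $\ker\chi$ is a maximal ideal, and $t$ is integral over $\Z_p$ modulo $\ker\chi$. Finally, $F$ has only finitely many maximal ideals, by Fact~\ref{nip}(i) for principal ideals and the Chinese Remainder Theorem. $\Box$

\medskip
Now fix $s$, put $z=f(t)/p^s$, and take $j,u$ as in Claim 1. The element $v=1-f_j(0)u\in S_z$ has $|v|_\chi=0$ for all $\chi$, so $\|v^n\|\to0$. In the identity
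$$f_j(z)/f_j(0)=1+v+\dots+v^{n-1}+v^n(1-v)^{-1}$$
the last term lies in $L$ for large $n$. Hence $f_j(z)\in S_z$, and so $L_k\le uL_k\le L_{k+d}$. This gives $zL_k\le L_k$. By \eqref{conductor} we get $p^{sk}z^{k+1}\in L$, that is, $f(t)^{k+1}\in p^sL$. Since $k$ does not depend on $s$, the polynomial $f^{k+1}$ is as required. $\Box$

\section{Proof of Theorem~\ref{main}}

We have to prove $(3.\Rightarrow1.)$. The first part of the following reduction adapts an argument of Khukhro \cite{khukhro}.

\begin{lemma}
It suffices to prove $(3.\Rightarrow 1.)$ for hereditarily just infinite pro-$p$ groups.
\end{lemma}

\begin{proof}
By \cite[Proposition 5.1]{mt}, $G$ has an open normal prosoluble subgroup $G_1$. Let $Q$ range over the images of $G_1$ modulo the normal cores of the $U_i$, and let $b$ be a Baldwin--Saxl bound for centralisers in these groups. Let $F\le F_2$ be the first two terms of the Fitting series of $Q$. For a prime $\ell$, the Sylow $\ell$-subgroup of $F_2/F$ acts faithfully on the $\ell'$-part $F_{\ell'}$ of $F$.

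Suppose that this Sylow subgroup has an elementary abelian subgroup $E$ of rank $n$. By coprime action, $F_{\ell'}$ is generated by the fixed points of the hyperplanes of $E$. So there are $n$ independent hyperplanes, each of which has more fixed points than $E$. Lifting the dual basis of $E$ to $Q$, we obtain $n$ centralisers whose intersection is irredundant. Hence $n\le b$. By Fact~\ref{groups}(v), applied to maximal abelian normal subgroups, the Sylow subgroups of $F_2/F$ have bounded rank. As $Q/F_2$ acts faithfully on the sum of the chief factors of $Q$ in $F_2/F$, it has bounded derived length, by Zassenhaus's theorem on soluble linear groups.

Thus $G_1$ has finite Fitting height. So $G$ has a non-trivial normal pro-$p$ subgroup for some $p$, and this subgroup is open.

A branch group contains direct products of arbitrarily many non-abelian groups, which violates Fact~\ref{nip}(i) for centralisers. So by Fact~\ref{groups}(iv), $G$ has an open subgroup $P\times\dots\times P$, where $P$ is a hereditarily just infinite pro-$p$ group. It is enough to show that $P$ is analytic. Being just infinite and pro-$p$, the group $P$ is finitely generated, so we may assume it is not virtually abelian. Then it has trivial centre, and the first factor is the centraliser of a finite set in an open subgroup of $G$. Open subgroups are definable, so $P$ with the basis $(U_i\cap P)$ is NIP.
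\end{proof}

For the rest of the section, $G$ is a hereditarily just infinite pro-$p$ group, $(G,I)$ is NIP, and we assume for a contradiction that $G$ is not analytic. Then $G$ is not virtually abelian. So for every open subgroup $M$, each $\gamma_c(M)$ is non-trivial and hence open. Fix $g\in G$ of infinite order. We write abelian sections additively, with $G$ acting on the left by conjugation, and put $h_x=xhx^{-1}$.

\begin{lemma}\label{modules}
There are uniformly definable finite abelian normal sections $A_i$ of $G$, for $i\in\mathbb N$, such that

(i) $(g-1)A_i$ contains no non-zero $G$-submodule, and

(ii) each open subgroup of $G$ contains $C_G(A_i)$ for all large $i$.
\end{lemma}

\begin{proof}
Let $N$ run through a sequence of normal cores of the basic subgroups, tending to $1$. Put $N^*=\{z\in G:zg^GN=g^GN\}$, where $g^G$ is the conjugacy class. These are uniformly definable open normal subgroups. Since $g$ has infinite order, $\mu(g^GN)=|C_{G/N}(g)|^{-1}$ tends to $0$. As $N^*g\subseteq g^GN$, the index of $N^*$ tends to infinity. By Fact~\ref{groups}(iii), the groups $N^*$ tend to $1$.

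Let $Q_i$ be the quotients $G/N^*$, and let $A_i$ be a maximal abelian normal subgroup of $Q_i$. It is its own centraliser, so is uniformly definable. No open subgroup of $G$ is abelian, so (ii) follows from Fact~\ref{groups}(iii). For (i), note that the coset $((g-1)A_i)\cdot g$ consists of conjugates of $g$. So a normal subgroup of $Q_i$ contained in $(g-1)A_i$ stabilises the class of $g$ under multiplication. By the definition of $N^*$ it is trivial.
\end{proof}

Below, $A$ denotes any of the modules $A_i$ or $A_i[p]$, and $L=(g-1)A$. In both cases $\bigcap_{x\in G}xL=0$. For $a\in A$, and for a subgroup $M\le G$ normalised by $g$, put
$$\Sigma(a)=\{x\in G:a\notin xL\},\qquad K(M)=\bigcap_{m\in M}mL.$$
Thus $K(M)$ is the largest $M$-submodule of $L$, and it is $g$-invariant. Both families are uniformly definable. Fix a Baldwin--Saxl bound $b$ for the family of all $xK(M)$ with $x\in G$. This family includes the groups $xL$.

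\begin{lemma}\label{sigma}
(i) In each coset of each open normal subgroup, $\Sigma(a)$ is empty or has density at least $1/b$. In particular $\mu(\Sigma(a))\ge1/b$ if $a\ne0$.

(ii) For $\eta>0$ there is an open normal subgroup $H'$ such that $\mu(H'\Sigma(a)\setminus\Sigma(a))\le\eta$ for all $A$ and $a\in A$.
\end{lemma}

\begin{proof}
(i) Write $\bigcap_{u\in H}uL=\bigcap_{l\le b}u_lL$ with $u_l\in H$. If $\Sigma(a)$ meets $yH$, then for every $x\in yH$ some $xu_l$ lies in $\Sigma(a)$.

(ii) Take $H'$ from Lemma~\ref{vc}(i). By (i), the cosets which meet $\Sigma(a)$ but lie outside the approximating union have total measure at most $b\epsilon$. So we may take $\epsilon=\eta/(b+1)$.
\end{proof}

For an $M$-module $E$, define $Z_0(M,E)=0$, and let $Z_{l+1}(M,E)$ be the set of $w$ with $(m-1)w\in Z_l(M,E)$ for all $m\in M$. The group $\gamma_l(M)$ acts trivially on $Z_l(M,E)$. For fixed $l$ and uniformly definable finite $E$, these subgroups are uniformly definable, with no restriction on $M$. Put
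$$W_l=Z_l(M,A/K(M))/Z_{l-1}(M,A/K(M)).$$
The next lemma is where the rings enter.

\begin{lemma}\label{algebraic}
Fix $j\ge1$.

(i) There is $k$ such that $g^{p^k}$ acts trivially on $Z_j(M,A/K(M))$, for all $A=A_i[p]$ and all $M$ normalised by $g$.

(ii) Let $A=A_i$ and $M=M_i$, where the $M_i$ are normalised by $g$, and let $\alpha_i\to\infty$. There is a monic $f\in\Z_p[X]$ such that, for each $s$ and almost all $i$, the operator $f(g)$ annihilates $(p^{\alpha_i}W_l)[p^s]$ for all $l\le j$.
\end{lemma}

\begin{proof}
The subgroup $(g-1)W_1$ lies in $L/K(M)$ and is fixed pointwise by $M$. By the maximality of $K(M)$ it is zero. So $g$ acts trivially on $W_1$, and we proceed by induction on $l$.

Consider the elements $x\in G$ which preserve $K(M)$ and each $Z_r(M,A/K(M))$ with $r\le l+1$, and act trivially on $W_1,\dots,W_{l+1}$. The maps induced by $x-1$ form a uniformly definable $g$-invariant subgroup $V\le\Hom(W_{l+1},W_l)$. Evaluation is a $g$-equivariant bilinear map $\beta:W_{l+1}\times V\to W_l$. Its left kernel is trivial, since the elements of $M$ are among those considered.

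Suppose that $W'\le W_{l+1}$ is $g$-invariant, and that $f(g)$ annihilates $\beta(W',V)$, where $f=X^n+\sum_{r<n}c_rX^r$. Define $\beta':W_{l+1}\times V^n\to W_l$ by $\beta'(w,(v_r))=\sum_{r<n}g^r\beta(w,v_r)$. For $w\in W'$ we have
$$\beta'(gw,(v_r))=\sum_{r<n}g^{r+1}\beta(w,g^{-1}v_r)=\beta'(w,\psi(v_r)),$$
where $\psi(v_r)$ has $r$th entry $g^{-1}(v_{r-1}-c_rv_{n-1})$, with $v_{-1}=0$. So Lemma~\ref{adj} gives a ring $R$, an element $t\in R$, and an $R$-module containing $W'$ on which $t$ extends $g$. The ring lies in a uniformly definable family depending only on $l$ and $n$.

(i) Suppose $(g-1)^n=0$ on $W_l$, and take $W'=W_{l+1}$. By Proposition~\ref{rings}(i), $P(g)=0$ on $W_{l+1}$. As $g$ is unipotent, $(g-1)^{\deg P}=0$ there. Hence a bounded power of $g-1$ annihilates $Z_j(M,A/K(M))$, which gives $k$.

(ii) Let $f$ work for $W_l$ and the sequence $\alpha_i'=\lfloor\alpha_i/2\rfloor$. Choose $\sigma_i$, tending to infinity along the ultrafilter, such that $f(g)$ annihilates $(p^{\alpha_i'}W_l)[p^{\sigma_i}]$. Take $W'=(p^{\alpha_i'}W_{l+1})[p^{\sigma_i}]$, and let $f'$ be given by Proposition~\ref{rings}(ii) for the resulting $R_i,t_i$. Given $s$, choose $a$ as in that proposition. For almost all $i$, each $w\in(p^{\alpha_i}W_{l+1})[p^s]$ has the form $p^aw'$ with $w'\in W'$. Then $f'(g)w=p^af'(t_i)w'\in p^{a+s}R_iw'=0$. Finally, multiply the polynomials obtained for the different $l\le j$.
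\end{proof}

We now treat characteristic $p$.

\begin{proposition}\label{charp}
Some open subgroup of $G$ acts trivially on all the $A_i[p]$.
\end{proposition}

\begin{proof}
Let $A=A_i[p]$. Take $k$ from Lemma~\ref{algebraic}(i) with $j=b+3$. Let $b'$ be a Baldwin--Saxl bound for the stabilisers in $G$ of the sets $w+Z_l(M,A)$, where $l\le j$ and $M,w,i$ are arbitrary. Put $\delta=(b')^{-(b+1)}/(b+1)$.

\medskip
\emph{Claim.} Let $H$ be open and normal in $G$, let $y\in G$, and let $h=g^{p^{k'}}\in H$ with $k'\ge k$. Let $M$ be generated by the $h_x$ with $x\in yH$. Suppose that $B\le A$ is an $M$-submodule on which $\gamma_{b+2}(M)$ acts non-trivially. Then there is $a\in B$, not fixed by $M$, such that $\Sigma(a)$ has density at most $1-\delta$ in $yH$.

\emph{Proof.} Write $Z_l=Z_l(M,A)$. For each $x\in yH$, the group $M$ is the normal closure of $h_x$ in $H$, and so is normalised by $g_x$. Put $K_x=xK(x^{-1}Mx)$, an $M$-submodule of $xL$. Lemma~\ref{algebraic}(i) gives
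\begin{equation}\label{push}
(h_x-1)Z_{b+3}\le K_x .
\end{equation}
As $B\not\le Z_{b+2}$, we can choose $w_0\in B\cap Z_{b+3}$ outside $Z_{b+2}$. For $x_0,\dots,x_b\in yH$ define $w_{r+1}=(h_{x_r}-1)w_r$. Call the tuple \emph{good} if $w_r\notin Z_{b+2-r}$ for all $r\le b+1$.

Suppose $w_r\notin Z_{b+2-r}$. Then the stabiliser $D$ of $w_r+Z_{b+1-r}$ does not contain $M$. Write $\bigcap_{u\in H}uDu^{-1}=\bigcap_{l\le b'}u_lDu_l^{-1}$ with $u_l\in H$. This group is normalised by $H$, so contains no $h_x$ with $x\in yH$. Thus for every $x\in yH$ there is $l$ with $h_{u_l^{-1}x}\notin D$. So the $x_r$ with $w_{r+1}\notin Z_{b+1-r}$ have density at least $1/b'$ in $yH$. Hence the good tuples have density at least $(b')^{-(b+1)}$.

For every tuple there is $r$ with $\bigcap_{l\ne r}K_{x_l}\le K_{x_r}$. By Fubini's Theorem, we can fix $r$ and the $x_l$ for $l\ne r$ so that the set $X$ of those $x_r$ which give a good tuple satisfying this inclusion has density at least $\delta$. Choose one such $x_r$, and put $a=w_{b+1}$. Then $a\notin Z_1$. By \eqref{push}, $a$ lies in every $K_{x_l}$. So $a\in K_x\le xL$ for all $x\in X$. $\Box$

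\medskip
By Lemmas~\ref{vc}(ii) and \ref{sigma}(i), there is an open normal $H$ such that
\begin{equation}\label{dense}
\text{for $a\ne0$, the set $\Sigma(a)$ has density $>1-\delta/2$ in some coset of $H$.}
\end{equation}
Let $y_1H,\dots,y_mH$ be the cosets. Take $H'\le H$ as in Lemma~\ref{sigma}(ii), with $\eta=\delta/(2m)$. We choose $k_m,\dots,k_1\ge k$ in this order. Let $M_s$ be generated by the conjugates of $g^{p^{k_s}}$ by the elements of $y_sH$. When $k_s$ is large, $M_s$ is a non-trivial normal subgroup of $H$, hence open, and lies in any prescribed open subgroup. So we can arrange that all $M_s\le H'$, and that $M_s\le\gamma_{b+2}(M_{s+1})$ for $s<m$. None of these choices depends on $i$.

Suppose that the open subgroup $\gamma_{b+2}(M_1)$ acts non-trivially on $B_0=A$. For $s=1,\dots,m$, apply the Claim to $M_s$ and $B_{s-1}$ to obtain $a_s$, and let $B_s\le B_{s-1}$ be the $H'$-submodule generated by $a_s$. Since $M_s$ acts non-trivially on $B_s$, so does $\gamma_{b+2}(M_{s+1})$, and the construction continues. The non-zero vector $a_m$ lies in every $B_s$, so $\Sigma(a_m)\subseteq H'\Sigma(a_s)$. The latter set has density at most $1-\delta/2$ in $y_sH$. This holds for all $s$, contradicting \eqref{dense}.
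\end{proof}

If $x$ acts trivially on $A_i[p]$, then $x^p$ acts trivially on $A_i[p^2]$. So we may fix an open normal subgroup $G_0$ acting trivially on all $A_i[p^2]$. Let $\fa$ be the augmentation ideal of $\Z[G_0]$. Two more lemmas, both purely algebraic, are needed.

\begin{lemma}\label{exponent}
Let $E$ be a finite $G_0$-module of $p$-power order, with $G_0$ trivial on $E[p^2]$. Let $q=p^a$, and let $M$ be generated by the $q$th powers in $G_0$.

(i) $Z_l(M,E)=\{w:q^l\fa^lw=0\}$, and $G_0$ is trivial on $(E/Z_l(M,E))[p^2]$.

(ii) Let $G_2\le G_0$ be open and normal, and let $p^c$ be the exponent of the finite group $G_0/[G_0,G_2]$. If $[M,G_2]$ acts trivially on $E$, then $p^{2c}q\fa E=0$.
\end{lemma}

\begin{proof}
Let $p^{|w|}$ be the order of $w$. For $x\in G_0$ we have $|(x-1)w|\le\max(0,|w|-2)$. The $p$-adic valuation of $\binom qk$ is at least $a-(k-1)$. So the binomial expansion shows that
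\begin{equation}\label{order}
|(x^q-1)w|=|q(x-1)w|.
\end{equation}

(i) The description of $Z_1$ follows from \eqref{order}. If $p^2w\in Z_1$, then $q\fa w\subseteq E[p^2]$, so $q\fa^2w=0$ and $\fa w\subseteq Z_1$. Now use induction.

(ii) Let $\fd\le\fa$ be the ideal generated by all $x-x'$, where $x\in G_0$ and $x'$ is a $G_2$-conjugate of $x$. Let $p^e$ be the exponent of $\fa E$. For a submodule $B$, let $p^{d(B)}$ be the exponent of $\fd B$. Each $x^{p^c}-1$ acts on $E$ as an element of $\fd$, so $d(E)\ge e-c$ by \eqref{order} with $p^c$ in place of $q$. By hypothesis $x^q=x'^q$ on $E$, and so
$$q(x-x')=-\sum_{k\ge2}\binom qk\sum_{r+t=k-1}(x-1)^r(x-x')(x'-1)^t\quad\text{on }E.$$
Suppose $d(B)>a$, and apply this to a vector $w\in B$ with $|(x-x')w|=d(B)$. Some non-zero term on the right has order at least $p^{d(B)-a}$. This gives $d(B)\le d(\fa^tB)+t-r$ and $\fd\fa^tB\neq0$. Since $r+t\ge1$, we have $t\ge1$.

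Iterating, we find $t\ge0$ with $d(E)\le d(\fa^tE)+t$ and $d(\fa^tE)\le\min(a,e-2t)$. Thus $e-c\le d(E)\le(a+e)/2$, that is, $e\le a+2c$.
\end{proof}

\begin{lemma}\label{finiteimage}
Let $H$ be open and normal in $G$, let $h\in H$ have infinite order, and let $n\ge1$. There is an open normal subgroup $G_2$ of $G$ which acts trivially on every finite $H$-module of $p$-power order on which some $G$-conjugate of $h$ satisfies a monic integer polynomial of degree $n$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the ring of endomorphisms generated by $H$. In $\Lambda/p\Lambda$ the given conjugate is unipotent, so its $p^n$th power is $1$. The normal closure in $H$ of this power is open, of index independent of the conjugate. So $\Lambda$ has bounded additive rank. By Fact~\ref{groups}(v), the image of $H$ has rank at most some $r$ independent of the module. If $H$ had infinitely many open normal subgroups with quotient of rank at most $r$, then they would form a basis, by Fact~\ref{groups}(iii). Then $H$ would have finite rank and $G$ would be analytic. So there are finitely many, and we take the core in $G$ of their intersection.
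\end{proof}

\emph{Completion of the proof of Theorem~\ref{main}.} From now on $A=A_i$. Put $n=2b^2$. Let $M$ be normal in $G$, put $K=K(M)$, and choose $x_1,\dots,x_{n+1}\in G$ independently at random. At most $b$ of the groups $x_rK$ fail to contain the intersection of the others. By symmetry, $x_{n+1}K$ fails to do so with probability at most $b/(n+1)$. But given $\bigcap_{r\le n}x_rK\ne0$, it fails with probability at least $1/b$, by Lemma~\ref{sigma}(i). Hence
\begin{equation}\label{prob}
{\rm Prob}\Bigl(\bigcap_{r\le n}x_rK\ne0\Bigr)\le\frac{b^2}{n+1}<\frac12 .
\end{equation}
We shall contradict this.

Let $p^{e_i}$ be the exponent of $\fa^nA_i$. Then $\fa^{n+e_i}A_i=0$, so $e_i\to\infty$ by Lemma~\ref{modules}(ii). Put $a_i=\lceil e_i/(n+1)\rceil$, and let $M=M_i$ be generated by the $p^{a_i}$th powers in $G_0$. Write $Z_l=Z_l(M,A)$ and $X_l=Z_l/Z_{l-1}$. By Lemma~\ref{exponent}(i), $Z_{n+1}=A$, and $X_{n+1}$ has exponent $p^{e_i-na_i}$, which tends to infinity. Apply Lemma~\ref{algebraic}(ii) with $j=n+1$ and $\alpha_i=\lfloor(e_i-na_i)/2\rfloor$, and let $\nu$ be the degree of the resulting $f$.

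For the moment let $s$ be arbitrary, and put $Y_l=(p^{\alpha_i}X_l)[p^s]$. Let $\bar Y_l$ be its image under the natural map $X_l\to W_l$. We consider only those $i$ for which $f(g)$ annihilates all the $\bar Y_l$, and $Y_{n+1}$ has an element of order $p^s$. These are almost all $i$.

The $G$-module $V=M/[M,M]$ acts by maps $X_{l+1}\to X_l$ and $W_{l+1}\to W_l$, induced by $m-1$. Put
$$J=\{v\in V:v\bar Y_{l+1}=0\text{ for }1\le l\le n\}.$$
Then $V/J$ embeds $g$-equivariantly in $\bigoplus_l\Hom(\bar Y_{l+1},\bar Y_l)$. On this sum, $g$ acts as an element of $\Z_p[X]/(f)\otimes\Z_p[X]/(f)$. So every power of $g$ satisfies a monic integer polynomial of degree $\nu^2$ on $V/J$. For $w\in X_{l+1}$, where $1\le l\le n$, put $\Omega(w)=\{x\in G:(xJ)w=0\}$.

\medskip
\emph{Claim.} There is $c$, independent of $s$ and $i$, such that $\mu(\Omega(w))<1/(2n)$ whenever $w$ has order greater than $p^{2c}$.

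\emph{Proof.} We have $x\in\Omega(w)$ if and only if $x^{-1}w$ lies in the common kernel of the elements of $J$. So the sets $\Omega(w)$ are uniformly definable, for all $s$ and $i$ together. Let $b'$ be a Baldwin--Saxl bound for the stabilisers in $G$ of vectors in the modules $A/Z_{l-1}$. Take $H$ from Lemma~\ref{vc}(ii) with $\theta=1/(2n)$ and $\delta=1/b'$. Take $G_2\le G_0$ from Lemma~\ref{finiteimage}, for a non-trivial power $h\in H$ of $g$ and degree $\nu^2$. Let $c$ be as in Lemma~\ref{exponent}(ii).

Suppose $\mu(\Omega(w))\ge1/(2n)$, so that $\Omega(w)$ has density greater than $1-1/b'$ in a coset $yH$. The annihilator $D\le V$ of the orbit $Hw$ is the annihilator of $b'$ vectors $u_kw$ with $u_k\in H$. The sets $\Omega(u_kw)=u_k\Omega(w)$ have a common point $x\in yH$, and then $xJ\le D$. So $h_x$ satisfies a monic polynomial of degree $\nu^2$ on the $H$-module $V/D$. Hence $G_2$ acts trivially on $V/D$.

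Let $\tilde w\in Z_{l+1}$ represent $w$. We have shown that $[M,G_2]$ fixes $\tilde w$ modulo $Z_{l-1}$. Being normal, it acts trivially on the submodule of $A/Z_{l-1}$ generated by $\tilde w$. By Lemma~\ref{exponent}, $p^{2c}p^{a_i}\fa\tilde w\subseteq Z_{l-1}$, and so $p^{2c}w=0$. $\Box$

\medskip
Now take $s=2cn+1$, fix a suitable $i$, and choose $w_0\in Y_{n+1}$ of order $p^s$. Suppose that $r<n$ and that we have $w_r\in Y_{n+1-r}$ of order at least $p^{s-2cr}$, depending only on $x_1,\dots,x_r$. Let $w'$ be a multiple of $w_r$ of order $p^{2c+1}$. If $x_{r+1}\notin\Omega(w')$, choose $v\in x_{r+1}J$ with $vw'\ne0$. Then $w_{r+1}=vw_r$ has order at least $p^{s-2c(r+1)}$. By the Claim, all $n$ steps succeed with probability at least $1/2$. They produce a non-zero vector $w_n\in X_1\le A$.

For $1\le r\le n$, the vector $x_r^{-1}w_r$ is obtained by applying an element of $J$ to an element of $Y_{n+2-r}$. So its image in $W_{n+1-r}$ is zero. Applying further elements of $V$, we see that $x_r^{-1}w_n$ has image zero in $W_1\le A/K$. Thus $w_n\in x_rK$ for all $r$, contradicting \eqref{prob}. $\Box$

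\section{Proof of Theorem~\ref{pure}}

An analytic pro-$p$ group has finite dp-rank even as a full structure \cite[Theorem 1.1]{mt}. For the converse, let $G$ be an infinite finitely generated pro-$p$ group of dp-rank $r<\omega$. We use the following characterisation \cite[Proposition 4.17]{simon}: given mutually indiscernible sequences and an element $z$, after discarding at most $r$ of the sequences the rest are mutually indiscernible over $z$.

Let $X_1,\dots,X_k$ be non-empty closed definable subsets of $G$. For $S\subseteq\{1,\dots,k\}$ and $h\in\prod X_l$, let $X(S,h)$ be the product set $X_1\cdots X_k$ with $X_l$ replaced by $\{h_l\}$ for each $l\notin S$.

\begin{lemma}\label{baire}
Let $O\subseteq\prod X_l$ be a non-empty open box. There are $S$ with $|S|\le r$, and non-empty open boxes $O_1,O_2\subseteq O$, such that $x_1\cdots x_k\in X(S,h)$ for all $x\in O_1$ and $h\in O_2$.
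\end{lemma}

\begin{proof}
The pairs $(x,h)$ satisfying the condition for a given $S$ form a closed set. Suppose it is nowhere dense in $O\times O$ whenever $|S|\le r$. Consider arrays $(x_{l,n})_{l\le k,n<\omega}$ whose $l$th row lies in the $l$th factor of $O$. By the Baire Category Theorem there is such an array with
$$x_{1,\eta(1)}\cdots x_{k,\eta(k)}\notin X(S,(x_{l,\eta'(l)})_l)$$
whenever $|S|\le r$ and $\eta(l)\ne\eta'(l)$ for all $l\notin S$. In an elementary extension we may take the rows to be mutually indiscernible, over parameters defining the $X_l$. Put $z=x_{1,0}\cdots x_{k,0}$. The rows outside some $S$ of size at most $r$ remain mutually indiscernible over $z$. As $z\in X(S,(x_{l,0})_l)$, we get $z\in X(S,(x_{l,1})_l)$, a contradiction.
\end{proof}

Suppose that $G$ has infinite rank. Pro-$p$ groups of finite rank are finitely presented \cite[Chapter 4]{ddms}. So by Zorn's Lemma, $G$ has a quotient $\bar G$ of infinite rank all of whose proper quotients have finite rank. Let $D_m$ be the Zassenhaus series of $\bar G$, and put $f(m)=\log_p|\bar G:D_m|$. We have $D_m^{\,p}\le D_{pm}$. Also $f(m)\ge m-1$, since $D_m=D_{m+1}$ would force finite rank \cite[Theorem 11.4]{ddms}. For $X\subseteq G$, let $\ell_m(X)$ be $\log_p$ of the size of its image in $\bar G/D_m$.

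Choose $g\in G$ whose image has infinite order, and $n$ with $p^n>r^2$. Let $B$ be the group of $p^n$th powers in the centre of $C_G(g)$. It is closed, abelian and definable, and
\begin{equation}\label{thin}
\ell_{p^nm}(B)\le f(m).
\end{equation}

\emph{Claim 1.} There is $c\in B$, of infinite order in $\bar G$, with $\ell_m(c^G)\le r\ell_m(B)+O(1)$.

\emph{Proof.} Put $k=r+1$, and fix a countable dense subgroup $B_0$ of $B$ containing $g^{p^n}$. Given $a\in G^k$, apply Lemma~\ref{baire} to the sets $Ba_l$. We obtain an index $j$ and elements $b_1,\dots,b_k,h\in B_0$ such that
$$b_1a_1\cdots b_ka_k=b_1'a_1\cdots b_k'a_k\quad\text{for some $b_l'\in B$ with $b_j'=h$.}$$
Multiplying $b_j$ if necessary by a power of $g$ close to $1$, we may assume that $c=h^{-1}b_j$ has infinite order in $\bar G$. There are countably many choices of $j,b_l,h$, so one choice works for a set of $a$ of measure $\kappa>0$.

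Now pass to $Q=\bar G/D_m$, and fix the $b'_l$ there. The equation can be written as $u^{a_{j-1}h}\,c\,v^{a_j^{-1}}=1$. Here $u$ and $v$ do not involve $a_{j-1}$ or $a_j$, and $u=1$ if $j=1$. Given the other $a_l$, the two outer factors are independent random elements of fixed conjugacy classes. So the probability of the equation is unchanged if $c$ is replaced by a conjugate, and is therefore at most $1/|c^Q|$. Summing over the $b_l'$ gives $\kappa\le p^{r\ell_m(B)}/|c^Q|$. $\Box$

\medskip
\emph{Claim 2.} $f(m)\le r\ell_m(c^G)+O(\log m)$.

\emph{Proof.} Let $M$ be the normal closure of the image of $c$ in $\bar G$. Its Frattini subgroup $\Phi(M)$ is non-trivial, so $\bar G/\Phi(M)$ has finite rank. Hence $M$ is generated by the images of finitely many conjugates $c_1,\dots,c_k$ of $c$. Apply Lemma~\ref{baire} with $X_l=c^G$, and with $O$ the set of tuples congruent to $(c_l)$ modulo $\Phi(M)$. We obtain new generators $c_l$ and an open normal subgroup $N$ of $G$ such that
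$$\ell_m(c_1^N\cdots c_k^N)\le r\ell_m(c^G).$$

Let $N_1$ be the intersection of $M$ with the image of $N$. For any generators $d_1,\dots,d_k$ of the pro-$p$ group $M$, each element of $Z=[N_1,M]$ has the form $[d_1,y_1]\cdots[d_k,y_k]$ with $y_l\in N_1$; see \cite[Section 1.2]{segal}. Taking $d_l$ to be the conjugate of $c_l$ by $c_{l+1}\cdots c_k$, we see that the image of $c_1^N\cdots c_k^N$ contains a coset of $Z$.

If $Z=1$, then $M$ is finitely generated and virtually abelian, and $\bar G$ has finite rank. So $Z\ne1$, and $\bar G/Z$ has finite rank. In such a group the $p^t$th powers generate a subgroup of index $p^{O(t)}$. Hence $\log_p|\bar G:ZD_m|=O(\log m)$, and the claim follows. $\Box$

\medskip
The two claims and \eqref{thin} give $f(p^{nt})\le r^2f(p^{n(t-1)})+O(t)$. So $f(p^{nt})=O(t^2r^{2t})$. Since $p^n>r^2$, this contradicts $f(m)\ge m-1$. $\Box$

\section{Further Observations}

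Theorem~\ref{pure} applies to every expansion of the group. For example, the group $C_p\,{\rm wr}\,\Z_p$ discussed in \cite[Example 1.4]{mt} has infinite dp-rank, with or without a basis of open subgroups.

We have not determined the NIP profinite groups which are not just infinite. Lemma~\ref{algebraic} holds for the abelian sections of any NIP pro-$p$ group. The hypothesis on $G$ is used to construct the $A_i$, to nest the subgroups $M_s$ in Proposition~\ref{charp}, and to obtain the finite quotients in Lemmas~\ref{exponent} and \ref{finiteimage}. It would be interesting to remove it.

\begin{question}
Let $(G,I)$ be a finitely generated NIP pro-$p$ group. Must $G$ have a closed normal subgroup of finite exponent with $p$-adic analytic quotient?
\end{question}

We also do not know whether the second sort can be dropped from Theorem~\ref{main}.

\begin{thebibliography}{99}
\bibitem{berk} V. G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.
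\bibitem{clausen} T. Clausen, Dp-minimal profinite groups and valuations on the integers, arXiv:2008.08797.
\bibitem{cpt} G. Conant, A. Pillay, C. Terry, Structure and regularity for subsets of groups with finite VC-dimension, arXiv:1802.04246.
\bibitem{ddms} J. D. Dixon, M. P. F. du Sautoy, A. Mann, D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.
\bibitem{grig} R. I. Grigorchuk, Just infinite branch groups, in \emph{New horizons in pro-$p$ groups}, Birkh\"auser, 2000, 121--179.
\bibitem{haussler} D. Haussler, Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension, J. Combin. Theory Ser. A 69 (1995), 217--232.
\bibitem{johnson} W. Johnson, Henselianity in NIP $\F_p$-algebras, arXiv:2111.02095.
\bibitem{ksw} I. Kaplan, T. Scanlon, F. O. Wagner, Artin--Schreier extensions in NIP and simple fields, Israel J. Math. 185 (2011), 141--153.
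\bibitem{khukhro} E. I. Khukhro, On solubility of groups with bounded centralizer chains, Glasgow Math. J. 51 (2009), 49--54.
\bibitem{mt} D. Macpherson, K. Tent, Profinite groups with NIP theory and $p$-adic analytic groups, arXiv:1603.02179.
\bibitem{myasnikov} A. G. Myasnikov, Definable invariants of bilinear mappings, Siberian Math. J. 31 (1990), 89--99.
\bibitem{reid} C. D. Reid, On the structure of just infinite profinite groups, arXiv:0906.1771.
\bibitem{roseblade} J. E. Roseblade, On groups in which every subgroup is subnormal, J. Algebra 2 (1965), 402--412.
\bibitem{segal} D. Segal, \emph{Words: notes on verbal width in groups}, Cambridge Univ. Press, 2009.
\bibitem{simon} P. Simon, \emph{A guide to NIP theories}, Cambridge Univ. Press, 2015.
\bibitem{zelmanov} E. I. Zelmanov, On periodic compact groups, Israel J. Math. 77 (1992), 83--95.
\end{thebibliography}

\end{document}
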